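\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ccE}{\mathscr{E}}
\newcommand{\ccH}{\mathscr{H}}
\setlist[enumerate]{label=\upshape(\alph*)}

\begin{document}

\title{Perfect graphs with no perfect Ramsey graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galvin asked which classes of graphs contain a Ramsey graph for each of their members. We
settle this question for perfect graphs by exhibiting a perfect graph on $24$ vertices all of
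whose induced Ramsey graphs contain an odd hole. We deduce that vertices are the only subgraphs
for whose colourings perfect graphs have the Ramsey property. The obstruction is global, as
every perfect graph has Ramsey graphs that are locally perfect. We also show that chordal
graphs have the Ramsey property, while even-hole-free graphs do not.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A recurring theme of structural Ramsey theory is the question which properties of a target
graph can be passed on to a Ramsey graph for it. The best understood examples, such as small
clique number and large girth, are \emph{local} properties, which can be checked on subgraphs
of bounded size. Perfection is of a different nature, since there are minimal imperfect graphs
of arbitrarily large order.

For \emph{vertex colourings} this causes no difficulty. Lexicographic powers of a graph have
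the vertex Ramsey property for it, and they preserve perfection by a theorem of
Lov\'asz~\cite{Lo72}. Here we show that for \emph{edge colourings} perfection cannot be
preserved. We begin with the general question behind this problem.

\subsection{Galvin's question}
All graphs are finite, and a \emph{copy} of~$F$ in~$G$ is always an induced subgraph of~$G$
isomorphic to~$F$. We write $G\lra(F)_r$, and call~$G$ a \emph{Ramsey graph} for~$F$, if every
$r$-colouring of~$E(G)$ makes some copy of~$F$ monochromatic. Such graphs always exist, as was
shown by Deuber~\cite{De75}, by Erd\H os, Hajnal, and P\'osa~\cite{EHP75}, and by
R\"odl~\cite{Ro73}.

\begin{dfn}[Ramsey property]
A class~$\mathcal C$ of graphs has the \emph{Ramsey property} if for all $F\in\mathcal C$ and
$r\ge2$ there is some $G\in\mathcal C$ with $G\lra(F)_r$.
\end{dfn}

Galvin asked which classes have this property (see~\cite{EH70} and the account
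in~\cite{ABRRSS}). Following the work of Folkman~\cite{Fo70}, Ne\v set\v ril and R\"odl
established it for $K_k$-free graphs~\cite{NR76} and for graphs without short odd
cycles~\cite{NR79}. Reiher and R\"odl~\cite{RR} did the same for graphs of large girth.

Recall that a graph is \emph{perfect} if each of its induced subgraphs satisfies
$\chi=\omega$. A \emph{hole} is an induced cycle of length at least four, and an
\emph{antihole} is an induced subgraph whose complement is a cycle of length at least five. By
the strong perfect graph theorem~\cite{CRST}, the perfect graphs are those with no odd hole and
no odd antihole. Several important classes of perfect graphs have the Ramsey property. This is
classical for bipartite graphs (see, e.g.,~\cite{NR81}), and for comparability graphs and their
complements it follows from the Ramsey theorem for posets~\cite{NR84,PTW85}. To our knowledge,
Galvin's question has not been answered for the class of all perfect graphs.

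\subsection{New results}
Let $\Gamma=K_4\times K_4$ be the graph on $[4]\times[4]$ in which two vertices are adjacent
if they differ in both coordinates. It is the complement of the line graph of~$K_{4,4}$ and,
therefore, perfect. Our main result reads as follows.

\begin{thm}\label{thm:main}
Let $Q$ be a cycle of even length at least eight. The edges of every graph without odd holes
can be coloured red and blue so that there is no red copy of~$\Gamma$ and no blue copy of~$Q$.
\end{thm}

Let $F_0$ be the disjoint union of~$\Gamma$ and~$C_8$, which is a perfect graph on $24$
vertices. A monochromatic copy of~$F_0$ contains a red~$\Gamma$ or a blue~$C_8$, and so we
obtain the answer to Galvin's question.

\begin{cor}\label{cor:main}
Every graph $G$ with $G\lra(F_0)_2$ contains an odd hole. In particular, the class of perfect
graphs does not have the Ramsey property. \qed
\end{cor}

This may be compared with the theorem of Scott and Seymour~\cite{SS16} that graphs of bounded
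clique number and large chromatic number contain odd holes. Corollary~\ref{cor:main} requires
no bound on the clique number, and two colours suffice. We analyse in \S\ref{sec:grid} how a
graph without odd holes can surround a copy of~$\Gamma$. In \S\ref{sec:main} we conclude that
the copies of~$\Gamma$ and~$Q$ are nested in a tree-like manner, which allows us to colour them.

One may also colour the copies of a graph~$A$ other than~$K_2$. A class~$\mathcal C$ has the
\emph{$A$-Ramsey property} if for all $F\in\mathcal C$ and $r\ge 2$ there is some
$G\in\mathcal C$ such that, for every $r$-colouring of the copies of~$A$ in~$G$, all copies
of~$A$ within some copy of~$F$ receive the same colour. The class of all graphs has this
property exactly when~$A$ is complete or edgeless~\cite{NR75}. For perfect graphs we obtain the
following classification, which we prove in \S\ref{sec:A}.

\begin{thm}\label{thm:A}
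Let $A$ be a perfect graph with at least one vertex. The class of perfect graphs has the
$A$-Ramsey property if and only if $A=K_1$.
\end{thm}

Corollary~\ref{cor:main} also shows that the graphs without odd holes fail to have the Ramsey
property. The next result, proved in \S\ref{sec:chordal}, deals with the two remaining ways of
forbidding holes according to their parity. A graph is \emph{chordal} if it has no holes at all.

\begin{thm}\label{thm:chordal}
The class of chordal graphs has the Ramsey property, whereas the class of graphs without even
holes does not.
\end{thm}

\subsection{Nearly perfect Ramsey graphs}
Our last result shows that nothing can be said about the length of the odd hole in
Corollary~\ref{cor:main}. We can avoid all short odd holes, and we can avoid all odd holes
other than~$C_5$.

\begin{thm}\label{thm:local}
For every graph~$F$ and all $r,\ell\ge2$ there are graphs $G_-\lra(F)_r$ and $G_+\lra(F)_r$
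with the following properties.
\begin{enumerate}
\item Every antihole of~$G_-$ and every hole of~$G_-$ of length at most~$\ell$ lies in a copy
of~$F$.
\item Every hole of~$G_+$ of length at least six lies in a copy of~$F$.
\item If $F$ is perfect, then all induced subgraphs of~$G_-$ with at most~$\ell$ vertices are
perfect, and all induced subgraphs of~$G_+$ satisfy $\chi\le\omega^2$.
\end{enumerate}
\end{thm}

In particular, the graphs without odd antiholes do have the Ramsey property. We derive
Theorem~\ref{thm:local} in \S\ref{sec:local} from the girth Ramsey theorem of Reiher and
R\"odl~\cite{RR}.

\section{Grids in graphs without odd holes}
\label{sec:grid}

Throughout this section $G$ is a graph without odd holes. A \emph{grid} is a copy~$R$
of~$\Gamma$ in~$G$, and we label its vertices by $[4]\times[4]$. Rows and columns of a grid are
called \emph{lines}. Two distinct vertices of~$R$ are non-adjacent if and only if they lie in a
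common line. Hence, every independent set of~$R$ is contained in a line, and every clique
of~$R$ meets each line at most once. We shall freely permute the rows, permute the columns, and
interchange rows with columns.

In \S\ref{sec:types} we show that every vertex of~$G$ has either very few or very many
neighbours in~$R$, and in \S\ref{sec:sets} we study connected sets of vertices of the first
kind. After complementation, both steps resemble the analysis of attachments to line graphs in
the proof of the strong perfect graph theorem~\cite{CRST}. As we do not exclude odd antiholes,
we give direct proofs. In \S\ref{sec:holes} we turn to even holes sharing an edge with a grid.

\subsection{Light and heavy vertices}
\label{sec:types}
Fix a grid~$R$. A vertex $v\in V(G)$ \emph{misses} $a\in V(R)$ if $va\notin E(G)$. In
particular, every vertex of~$R$ misses itself. The \emph{cross} $X(c)$ of $c\in V(R)$ consists
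of the six other vertices in the row and the column of~$c$.

\begin{dfn}[Light and heavy vertices]
Let $v\in V(G)$ and let $Y$ be the set of vertices of~$R$ missed by~$v$. We call~$v$
\begin{enumerate}
\item \emph{light} if its neighbours in~$R$ form a (possibly empty) clique,
\item a \emph{clone} of $c\in V(R)$ if $Y\sm\{c\}=X(c)$, and
\item \emph{heavy} if $Y$ is contained in a line or $v$ is a clone of some vertex of~$R$.
\end{enumerate}
\end{dfn}

Light vertices have at most four neighbours in~$R$ and heavy vertices have at least nine.
Every vertex of~$R$ is a clone of itself and of no other vertex.

\begin{lemma}\label{lem:types}
Every vertex of~$G$ is light or heavy.
\end{lemma}

\begin{proof}
Let $v\notin V(R)$, and let $N$ and~$Y$ be the sets of its neighbours and non-neighbours
in~$R$. We use the following observation.
\begin{equation}\label{eq:star}
\parbox{0.85\linewidth}{\itshape Let $b,b'\in N$ be distinct vertices of a line, and let
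$a,a'\in Y$ lie in the other lines through $b$ and~$b'$, respectively. Then $a$ and~$a'$ lie in
a common line.}
\end{equation}
Indeed, otherwise $vba'ab'$ is a hole of length five.

Suppose that $v$ is not light, say $(1,1),(1,2)\in N$. By~\eqref{eq:star}, either one of the
first two columns is contained in~$N$, or each of them contains exactly one vertex of~$Y$ and
these two vertices are in the same row. In the former case we apply~\eqref{eq:star} to pairs
$b,b'$ from that column and learn that~$Y$ is independent. So~$Y$ lies in a line and $v$ is
heavy.

In the latter case we may assume that the first two columns meet~$Y$ in $(4,1)$ and~$(4,2)$.
We are done if $Y$ lies in the fourth row, so let $(i,j)\in Y$ with $i\le3$ and $j\in\{3,4\}$.
For every $i'\in[3]\sm\{i\}$ we have $(i',j)\in Y$, since otherwise $b=(i',1)$, $b'=(i',j)$,
$a=(4,1)$, and $a'=(i,j)$ violate~\eqref{eq:star}. Applying~\eqref{eq:star} to pairs from
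$\{(1,1),(2,1),(3,1)\}$ now shows that the first three rows meet~$Y$ exactly in column~$j$.
Finally, let $\{j,j'\}=\{3,4\}$. Then $(4,j')\in Y$, since otherwise $b=(4,j')$, $b'=(1,j')$,
$a=(4,1)$, and $a'=(1,j)$ violate~\eqref{eq:star}. Thus $v$ is a clone of~$(4,j)$.
\end{proof}

If $z$ is a clone of~$c$, then replacing~$c$ by~$z$ yields a grid~$R_z$, in which we give~$z$
the label of~$c$. The number of neighbours that a vertex has in the grid changes by at most
one. Hence, \emph{$R$ and~$R_z$ have the same light and the same heavy vertices.}

The vertices missed by a heavy vertex lie in a line or in a set $X(c)\cup\{c\}$. The following
fact is immediate from this. For part~(c) note that a line, as well as a set $X(c')\cup\{c'\}$
with $c'\neq c$, contains at most three vertices of~$X(c)$.

\begin{fact}\label{fact:heavy}
Let $v$ be heavy.
\begin{enumerate}
\item If $v$ misses two adjacent vertices $(i,j)$ and $(i',j')$, then it is a clone of $(i,j')$
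or of~$(i',j)$. In both cases the two vertices belong to the cross of the cloned vertex.
\item If $v$ misses two vertices of one row, then it misses nothing outside this row or it is a
clone of a vertex in this row.
\item If $v$ misses at least four vertices of~$X(c)$, then it is a clone of~$c$. \qed
\end{enumerate}
\end{fact}

\subsection{Connected sets of light vertices}
\label{sec:sets}
For $B\subseteq V(G)$ we write $N_R(B)$ for the set of vertices of~$R$ with a neighbour in~$B$.

\begin{lemma}\label{lem:clique}
If $B$ is a connected set of light vertices, then $N_R(B)$ is a clique.
\end{lemma}

\begin{proof}
Otherwise we choose a shortest path $p_1\dots p_k$ in~$B$ such that $p_1$ and~$p_k$ are
adjacent to distinct non-adjacent vertices $a$ and~$b$ of~$R$, respectively. We may assume that
$a=(1,1)$ and $b=(1,2)$. The path is induced, we have $k\ge2$, and the sets
\[
T_1=N_R(\{p_1,\dots,p_{k-1}\})\qquad\text{and}\qquad T_2=N_R(\{p_2,\dots,p_k\})
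\]
are cliques. Since $a\in T_1$ and $b\in T_2$, we have $a\notin T_2$ and $b\notin T_1$. So the
path $ap_1\dots p_kb$ is induced.

Each column contains at most two vertices of $T_1\cup T_2$, and in the first two columns one of
these is $a$ or~$b$. Hence, there are $i,i',i''\in\{2,3,4\}$ with $i\ne i'$ such that none of
the vertices $s=(i,1)$, $s'=(i',2)$, and $s''=(i'',3)$ belongs to $T_1\cup T_2$. Now
\[
ap_1\dots p_kbs''\qquad\text{and}\qquad ap_1\dots p_kbss'
\]
are holes of lengths $k+3$ and $k+4$, and one of them is odd.
\end{proof}

\begin{cor}\label{cor:clone}
Let $B$ be a connected set of light vertices.
\begin{enumerate}
\item If a clone of~$c$ has a neighbour in~$B$, then no vertex of~$X(c)$ has a neighbour in~$B$.
\item Let $e$ be an edge of~$R$ with an end in~$N_R(B)$. Then every vertex that has a neighbour
in~$B$ and misses both ends of~$e$ is light.
\end{enumerate}
\end{cor}

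\begin{proof}
For~(a) we apply Lemma~\ref{lem:clique} to the grid~$R_z$, where $z$ is the given clone.
Part~(b) follows from~(a) and Fact~\ref{fact:heavy}(a).
\end{proof}

\subsection{Even holes through an edge of a grid}
\label{sec:holes}
The next lemma tells us that a long even hole sharing an edge with~$R$ leaves the grid through
a light vertex and then consists mostly of light vertices.

\begin{lemma}\label{lem:hole}
Let $xup_1\dots p_mwy$ be an even hole with $m\ge4$, where $xy$ is an edge of~$R$. Then
$p_1,\dots,p_m$ and at least one of $u$ and~$w$ are light.
\end{lemma}

\begin{proof}
The vertices $p_1,\dots,p_m$ miss both $x$ and~$y$. So if $u$ or~$w$ is light, then repeated
applications of Corollary~\ref{cor:clone}(b) along the hole show that they are all light. Assume
for the sake of contradiction that $u$ and~$w$ are heavy. We label~$R$ so that $x=(1,1)$ and
$y=(2,2)$, and we set $c=(1,2)$ and $d=(2,1)$. Note that $u$ misses~$y$ but not~$x$, while
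$w$ misses~$x$ but not~$y$.

\begin{clm}\label{clm:cd}
One of $u$, $w$ misses~$c$ but not~$d$, and the other one misses~$d$ but not~$c$.
\end{clm}

\begin{proof}
If $c$ were adjacent to both $u$ and~$w$, then $cuxyw$ would be a hole of length five. The same
applies to~$d$. By symmetry it remains to show that $u$ does not miss both $c$ and~$d$.

If it does, then Fact~\ref{fact:heavy}(a) shows that $u$ is a clone of~$x$ or of~$y$. As it
misses~$y$, it is a clone of~$y$. In the grid~$R_u$ the heavy vertex~$w$ misses both ends of the
edge~$xu$, so with respect to~$R_u$ it is a clone of~$c$ or of~$d$. By
Fact~\ref{fact:heavy}(c) the same is true with respect to~$R$. But then $w$ misses~$y$, which is
absurd.
\end{proof}

Interchanging rows with columns if necessary, we may assume that $u$ misses~$d$ and $w$
misses~$c$. So $u$ misses $(2,1)$ and $(2,2)$ and is adjacent to $(1,1)$ and $(1,2)$. By
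Fact~\ref{fact:heavy}(b) it misses nothing outside the second row and the last two columns.
Likewise, $w$ misses nothing outside the first row and the last two columns. In particular,
\begin{equation}\label{eq:common}
\text{$(3,2)$ and $(4,2)$ are common neighbours of $u$ and $w$.}
\end{equation}

By Fact~\ref{fact:heavy}(a) each~$p_i$ is light or a clone of~$c$ or a clone of~$d$. Suppose
that $p_i$ is a clone of~$c$. Claim~\ref{clm:cd} applies to the grid~$R_{p_i}$ as well and,
since $u$ misses~$d$, it shows that $u$ is adjacent to~$p_i$. Thus $i=1$. In the same way we see
that only~$p_m$ can be a clone of~$d$.

These two possibilities do not occur together. Indeed, if they did, then by
Fact~\ref{fact:heavy}(c) the vertex~$p_m$ would be a clone of~$d$ with respect to~$R_{p_1}$ and,
hence, adjacent to~$p_1$. Our assumptions are preserved if we reverse the hole, exchange the
first two rows, and exchange the first two columns. We may therefore assume that
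$p_2,\dots,p_m$ are light, while $p_1$ is light or a clone of~$c$.

In both cases some $t\in\{(3,2),(4,2)\}$ has no neighbour in $\{p_1,\dots,p_m\}$. If $p_1$ is
light, this follows from Lemma~\ref{lem:clique}. If $p_1$ is a clone of~$c$, then it misses
both of these vertices, because they belong to~$X(c)$, and by Corollary~\ref{cor:clone}(a) so do
$p_2,\dots,p_m$. Moreover, $t$ is neither light nor a clone of~$c$, so it is none of the~$p_i$.
In view of~\eqref{eq:common}, the cycle $tup_1\dots p_mw$ is a hole. Its length $m+3$ is odd,
and this contradiction concludes the proof.
\end{proof}

\section{Odd holes in Ramsey graphs}
\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Fix a graph~$G$ without odd holes and a
cycle~$Q$ of even length at least eight. We say that a copy of~$\Gamma$ or~$Q$ in~$G$ is
\emph{supported} by a set $\ccE\subseteq E(G)$ if all its edges belong to~$\ccE$. The following
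proposition expresses the tree-like arrangement of these copies, since it provides an analogue
of a leaf.

\begin{prop}\label{prop:leaf}
Every nonempty set $\ccE\subseteq E(G)$ contains an edge that lies in no copy of~$\Gamma$
supported by~$\ccE$, or in no copy of~$Q$ supported by~$\ccE$.
\end{prop}

\begin{proof}
Suppose that every edge in~$\ccE$ lies in supported copies of both graphs. A \emph{flag} is a
triple $(R,C,e)$ consisting of a supported grid~$R$, a supported copy~$C$ of~$Q$, and a common
edge~$e$ of the two. Every edge in~$\ccE$ occurs in a flag.

A \emph{light component} of~$R$ is the vertex set of a component of the subgraph of~$G$ induced
on the vertices that are light for~$R$. By Lemma~\ref{lem:hole}, every flag $(R,C,e)$ determines
a light component $B(R,C,e)$ of~$R$ such that
\begin{equation}\label{eq:flag}
\parbox{0.85\linewidth}{\itshape $B(R,C,e)$ contains all vertices of~$C$ with no neighbour
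in~$e$, and some end of~$e$ has a neighbour in $B(R,C,e)$.}
\end{equation}

We choose a flag $(R,C,e)$ for which $B=B(R,C,e)$ has the least possible size. Let $e'$ be the
edge of~$C$ opposite to~$e$, let $R'$ be a supported grid containing~$e'$, and set
$B'=B(R',C,e')$. There are no edges between $e$ and~$e'$, so~\eqref{eq:flag} yields
$e'\subseteq B$ and $e\subseteq B'$. By Lemma~\ref{lem:clique} the sets $T=N_R(B)$ and
$T'=N_{R'}(B')$ are cliques.

\begin{clm}\label{clm:nested}
We have $V(R)\sm T\subseteq B'$ and $V(R')\sm T'\subseteq B$.
\end{clm}

\begin{proof}
By symmetry it suffices to prove the first inclusion. Any two non-adjacent vertices of~$R$ have
six common neighbours in~$R$, and $|T|\le4$. Hence, $R-T$ is connected. Moreover, it contains a
neighbour of an end of~$e$, and $e\subseteq B'$. So if the inclusion fails, then some vertex
$z\in V(R)\sm T$ outside~$B'$ has a neighbour in~$B'$. Since $z\notin T$ and $e'\subseteq B$,
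the vertex~$z$ misses both ends of~$e'$. Now~\eqref{eq:flag} and Corollary~\ref{cor:clone}(b),
applied to~$R'$, $B'$, and~$e'$, show that $z$ is light for~$R'$. As $B'$ is a light component,
this contradicts $z\notin B'$.
\end{proof}

Let $e''$ be an edge of $R'-T'$, extend it to a flag $(R',C'',e'')$, and set
$B''=B(R',C'',e'')$. By~\eqref{eq:flag} some end~$z$ of~$e''$ has a neighbour in~$B''$. Owing to
$z\notin T'$, the light components $B'$ and~$B''$ of~$R'$ are distinct. Thus there are no edges
between them.

Every vertex that is heavy for~$R$ has at least nine neighbours in~$R$ and, hence, a neighbour
in $V(R)\sm T\subseteq B'$. Consequently, all vertices of~$B''$ are light for~$R$. The set~$B''$
is connected and contains a neighbour of~$z$, which belongs to~$B$ by Claim~\ref{clm:nested}.
This shows $B''\subseteq B$. On the other hand, $z$ is a vertex of~$R'$, so it is not light
for~$R'$ and $z\notin B''$. We arrive at $|B''|<|B|$, contrary to the choice of the flag
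$(R,C,e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on~$|\ccE|$ that every set $\ccE\subseteq E(G)$ can be coloured so that it
supports no red copy of~$\Gamma$ and no blue copy of~$Q$. This is trivial for the empty set.
Otherwise we take an edge~$e$ provided by Proposition~\ref{prop:leaf} and colour
$\ccE\sm\{e\}$ by induction. We make~$e$ red if it lies in no copy of~$\Gamma$ supported
by~$\ccE$, and blue otherwise. The case $\ccE=E(G)$ is the theorem.
\end{proof}

\section{Colouring other subgraphs}
\label{sec:A}

Here we deduce Theorem~\ref{thm:A}. We use that perfection is preserved under complementation
and under substituting perfect graphs for vertices~\cite{Lo72}, and also under gluing along a
clique. The last case of the proof is a variant of the usual argument with vertex orderings,
which goes back to~\cite{NR75}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
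For $A=K_1$ the $r$-fold lexicographic power of~$F$ is perfect, and every $r$-colouring of its
vertices yields a monochromatic copy of~$F$. Now let $A$ have $k\ge2$ vertices. We may replace
$A$ by its complement whenever this is convenient.

\smallskip
\emph{First Case. The graph $A$ is complete or edgeless.}
\smallskip

We may assume $A=K_k$. Let $F$ be the join of $k-1$ copies of~$F_0$, and let $G$ be any perfect
graph. For every clique~$S$ of~$G$ with $k-2$ vertices, Corollary~\ref{cor:main} provides a
$2$-colouring~$\varphi_S$ of the edges in the common neighbourhood of~$S$ with no monochromatic
copy of~$F_0$. We order~$V(G)$ and give each $k$-clique~$K$ the colour $\varphi_S(K\sm S)$,
where $S$ consists of the first $k-2$ vertices of~$K$.

Given a copy of~$F$ in~$G$, let $s_1<\dots<s_{k-1}$ be the first vertices of its $k-1$ copies
of~$F_0$, and set $S=\{s_1,\dots,s_{k-2}\}$. The copy of~$F_0$ containing~$s_{k-1}$ lies in the
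common neighbourhood of~$S$, and all its vertices come after~$S$. It has two edges of different
colours under~$\varphi_S$. Together with~$S$ they form two $k$-cliques of different colours.

\smallskip
\emph{Second Case. The graph $A$ is neither complete nor edgeless.}
\smallskip

There are vertices $y$, $z$ whose transposition is not an automorphism of~$A$. Passing to the
complement if necessary, we may assume that $yz$ is an edge. Take a clique~$K$ with $2k-1$
vertices. For every partition of~$K$ into nonempty sets $Y$ and~$Z$ we form a graph $A_{Y,Z}$ by
substituting the cliques $Y$ and~$Z$ for $y$ and~$z$ in~$A$. Let $F$ be the perfect graph
obtained by gluing all these graphs along~$K$.

Given any graph~$G$, we order its vertices and colour each copy of~$A$ by its isomorphism type
as an ordered graph. This requires at most~$k!$ colours. In a copy of~$F$, let $Y$ and~$Z$
alternate along the ordering of~$K$, and let $W$ be the set of the $k-2$ vertices of~$A_{Y,Z}$
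outside~$K$. The set~$W$ cuts the ordering into $k-1$ intervals, and one of these contains three
consecutive vertices $v_1<v_2<v_3$ of~$K$. Both $W\cup\{v_1,v_2\}$ and $W\cup\{v_2,v_3\}$ induce
copies of~$A$. The increasing bijection between them fixes~$W$ and exchanges the r\^oles of $y$
and~$z$. So it is not an isomorphism, and the two copies have different colours.
\end{proof}

\section{Graphs without even holes and chordal graphs}
\label{sec:chordal}

This section is devoted to Theorem~\ref{thm:chordal}. Its negative part is a short consequence
of a structural result, while the positive part requires a construction.

\subsection{Graphs without even holes}
Chudnovsky and Seymour~\cite{CS23} proved that every nonempty graph without even holes has a
vertex whose neighbourhood is a union of two cliques. Hence, the vertices of such a graph~$G$
can be ordered so that the earlier neighbours of each vertex~$v$ are partitioned into two
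cliques. We colour the edges from~$v$ to the first clique red and those to the second clique
blue. The last vertex of a hole has two non-adjacent earlier neighbours on it, so no hole is
monochromatic. In particular, $G\lra(C_5)_2$ fails, although $C_5$ has no even hole.

\subsection{Chordal graphs}
A graph is chordal if and only if its vertices can be ordered so that the earlier neighbours of
each vertex form a clique~\cite{FG65}. We combine the partite construction of Ne\v set\v ril
and R\"odl~\cite{NR81} with a closure operation modelled on the fill-in of an elimination
ordering~\cite{RTL76}.

A \emph{picture} is a graph~$P$ together with a map $h\colon V(P)\lra[N]$ that assigns distinct
\emph{levels} to adjacent vertices. For a vertex~$b$ we let $D(b)$ be the vertex set of the
component containing~$b$ in the subgraph induced on the levels $h(b),\dots,N$. We write
$a\lhd b$ if $h(a)<h(b)$ and $a$ has a neighbour in~$D(b)$, and we call~$P$ \emph{closed} if
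$a\lhd b$ always implies $ab\in E(P)$.

The \emph{closure} of~$P$ is obtained by adding all pairs with $a\lhd b$ as edges. The ends of
such an edge were already joined by a path on levels at least~$h(a)$, so the sets $D(b)$ do not
change. Since $b'\in D(b)$ implies $D(b')\subseteq D(b)$, the relation~$\lhd$ does not change
either. Thus the closure is closed. Copies of pictures are required to preserve levels.

\begin{lemma}\label{lem:partite}
For every closed picture~$P$, all levels $i<j$, and every $r\geq 2$ there is a closed
picture~$P'$ such that every $r$-colouring of~$E(P')$ yields a copy of~$P$ whose edges between
the levels $i$ and~$j$ have the same colour.
\end{lemma}

\begin{proof}
Let $V_i$ and~$V_j$ be the sets of vertices on these levels and let $\Sigma$ be the set of edges
between them. We may assume that $\Sigma$ is nonempty. By the Hales--Jewett
theorem~\cite{HJ63} there is some~$n$ such that every $r$-colouring of~$\Sigma^n$ has a
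monochromatic combinatorial line. We regard each word in~$\Sigma^n$ as an edge between $V_i^n$
and~$V_j^n$, and we put these two sets on the levels $i$ and~$j$.

A combinatorial line~$\lambda$ embeds $V_i\cup V_j$ into $V_i^n\cup V_j^n$. The image of a
vertex~$v$ has the entry~$v$ in the variable coordinates, and in every other coordinate it has
the end of the constant letter that lies on the level of~$v$. We extend this embedding to a
picture~$P_\lambda$ isomorphic to~$P$ by adding new vertices on the other levels, which we call
\emph{private}. The edges of~$P_\lambda$ between the levels $i$ and~$j$ are the words
of~$\lambda$. Let $U$ be the union of all~$P_\lambda$ and let $P'$ be its closure. It remains to
show that each~$P_\lambda$ is induced in~$P'$. As $P$ is closed, it suffices to prove for
$a,b\in V(P_\lambda)$ that $a\lhd b$ in~$U$ implies $a\lhd b$ in~$P_\lambda$.

Consider a path from~$a$ to~$b$ in~$U$ all of whose vertices other than~$a$ have level at
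least~$h(b)$. If $h(b)>j$, then these vertices are private, so the entire path lies
in~$P_\lambda$.

Now let $h(b)\le j$. We fix a variable coordinate~$s$ of~$\lambda$ and define a map
$\pi\colon V(U)\lra V(P)$. On the levels $i$ and~$j$ it is the projection to the
coordinate~$s$. A private vertex of~$P_\mu$ is sent to the corresponding vertex of~$P$ if $s$ is
variable in~$\mu$, and otherwise to the end in~$V_j$ of the letter of~$\mu$ in the
coordinate~$s$. The map~$\pi$ sends every edge to an edge or to a single vertex, and it
restricts to the natural isomorphism from~$P_\lambda$ to~$P$. Moreover, the level of~$\pi(v)$ is
always $h(v)$ or~$j$. Hence, the image of our path shows $\pi(a)\lhd\pi(b)$ in~$P$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal} for chordal graphs]
Let $F$ be a chordal graph on $k$ vertices, ordered as above, and choose~$N$ such that
$K_N\lra(K_k)_r$. The picture~$P_0$ is a disjoint union of copies of~$F$, one for every
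$k$-element subset of~$[N]$, which is placed on these levels in increasing order. It is closed.
Indeed, given $a\lhd b$, consider a shortest path from~$a$ to~$b$ with all inner vertices
in~$D(b)$. If it had inner vertices, then the highest one would have two earlier neighbours on
the path. These would be adjacent and provide a shortcut.

Starting with~$P_0$ we apply Lemma~\ref{lem:partite} once for each pair of levels and obtain a
closed picture~$P$. Every $r$-colouring of~$E(P)$ yields a copy of~$P_0$ in which the colour of
an edge depends only on the levels of its ends. By the choice of~$N$, one of the copies of~$F$
it consists of is monochromatic.

Finally, let $G$ arise from~$P$ by joining any two vertices $b$, $b'$ of the same level with
$D(b)=D(b')$. Since our copies of~$F$ have at most one vertex on each level, they are induced
in~$G$ and, therefore, $G\lra(F)_r$. To see that $G$ is chordal, we order its vertices by level,
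breaking ties arbitrarily, and consider two earlier neighbours $a$, $a'$ of a vertex~$b$ with
$h(a)\le h(a')$. We have $D(b)\subseteq D(a)$ and $D(b)\subseteq D(a')$. If $h(a)=h(a')$, this
gives $D(a)=D(a')$. Otherwise the neighbour $b\in D(a')$ of~$a$ shows $a\lhd a'$. In both cases
$a$ and~$a'$ are adjacent in~$G$.
\end{proof}

\section{Nearly perfect Ramsey graphs}
\label{sec:local}

In this section we prove Theorem~\ref{thm:local}. A set of copies of~$F$ is a \emph{forest} if
it can be enumerated as $F_1,\dots,F_t$ in such a way that each~$F_j$ meets the union of its
predecessors in at most one vertex, or in exactly two vertices forming an edge of~$F_j$ and of
some predecessor. We use the following form of the girth Ramsey
theorem~\cite[Theorem~1.7]{RR}.

\begin{thm}[Reiher and R\"odl]\label{thm:girth}
For every graph~$F$ and all $r,n\ge2$ there are a graph~$H$ and a set~$\ccH$ of copies of~$F$
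in~$H$ such that every $r$-colouring of~$E(H)$ makes some member of~$\ccH$ monochromatic, and
every set of at most~$n$ members of~$\ccH$ is contained in a forest of members of~$\ccH$. \qed
\end{thm}

In particular, distinct members of~$\ccH$ share at most two vertices, and they never share two
non-adjacent vertices. The next lemma is a variant of an observation of Reiher, R\"odl, and
Schacht~\cite[\S2]{RRS}. We allow the edges of~$K$ to be non-edges of~$H$.

\begin{lemma}\label{lem:cut}
In the situation of Theorem~\ref{thm:girth}, let $K$ be a connected graph with at least one and
at most~$n$ edges, each of which is a pair of vertices of some member of~$\ccH$. If no member
contains~$V(K)$, then $K$ can be disconnected by deleting one vertex, or two vertices that form
an edge of a member.
\end{lemma}

\begin{proof}
Take a forest $F_1,\dots,F_t$ in~$\ccH$ with $t$ minimal such that every edge of~$K$ is
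contained in some~$V(F_i)$. Then $t\ge2$. Set $U=\bigcup_{i<t}V(F_i)$ and $q=U\cap V(F_t)$. By
minimality some edge of~$K$ lies in no~$V(F_i)$ with $i<t$. This edge differs from~$q$, so it
has an end in $V(F_t)\sm q$. By assumption, $K$ also has a vertex in $U\sm q$. Every edge of~$K$
lies in~$U$ or in~$V(F_t)$ and, hence, $q\cap V(K)$ separates these two vertices.
\end{proof}

We shall declare the pairs of vertices not covered by any member of~$\ccH$ to be all non-edges
or all edges. Bourneuf, Kiladjian, and Thomass\'e~\cite{BKT} use Theorem~\ref{thm:girth} in a
related way to control the completions of partially specified graphs.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume $\ell\ge6$ and apply Theorem~\ref{thm:girth} with $n=\binom\ell2$. Let $G_-$ be
the union of the members of~$\ccH$. Let $G_+$ be the graph on the same vertex set whose
non-edges are the non-edges of the members of~$\ccH$. Since the members are induced in~$H$, they
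are induced in both graphs, and so $G_-\lra(F)_r$ and $G_+\lra(F)_r$.

By Lemma~\ref{lem:cut}, every connected induced subgraph of~$G_-$ with at most~$\ell$ vertices
and no separating clique lies in a member of~$\ccH$. This applies to holes and to minimal
imperfect graphs of this size. It proves the assertion on holes in~(a), which covers antiholes
of length five, and the first assertion of~(c).

Next we consider an antihole of length at least six in~$G_-$ or in the complement of~$G_+$. Any
six consecutive vertices induce a $3$-connected graph, because a cycle of length at least six
contains no complete bipartite subgraph on four or more vertices. So by Lemma~\ref{lem:cut} they
lie in a member of~$\ccH$. Successive sets of six vertices have five vertices in common, whence
all these members coincide. This completes the proof of~(a) and establishes~(b).

Finally, let $F$ be perfect and let $v$ be a vertex of~$G_+$. Each non-neighbour of~$v$ lies
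together with~$v$ in a unique member of~$\ccH$. If two non-neighbours $a$, $b$ of~$v$ are
non-adjacent, then Lemma~\ref{lem:cut}, applied to the triangle $vab$ in the complement
of~$G_+$, shows that they belong to the same member. So the non-neighbours of~$v$ induce a join
of induced subgraphs of~$F$. This graph is perfect and remains so when we add the isolated
vertex~$v$.

We finish with a covering argument of the kind used by Wagon~\cite{Wa80}. Given an induced
subgraph~$G'$ of~$G_+$, take a maximal clique~$K$ of~$G'$. Every vertex of~$G'$ is equal or
non-adjacent to some $v\in K$. Hence, $V(G')$ is covered by at most $\omega(G')$ sets inducing
perfect graphs, and $\chi(G')\le\omega(G')^2$ follows.
\end{proof}

\end{document}
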